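\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigidity of the first conformal eigenvalue]{Rigidity of the first conformal eigenvalue via $p$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrides proved that the first conformal eigenvalue of a closed manifold of dimension $n\geq 3$ exceeds $n\omega_n^{2/n}$ unless the manifold is conformally the round sphere. We give a direct proof, based on homotopically nontrivial maps to $\Sn$ of least $p$-energy, with $p$ slightly larger than $n$. It does not use the Yamabe problem, the positive mass theorem, sharp Sobolev inequalities or transversality.
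\end{abstract}

\maketitle

Throughout this note, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\geq 3$, orientable or not. We write $\lambda_1(g)$ for the smallest positive eigenvalue of $\Delta_g=-\dive_g\nabla$. The first conformal eigenvalue is the number
$$\Lambda_1(M,[g])=\sup_{\tilde g\in[g]}\lambda_1(\tilde g)\Vol_{\tilde g}(M)^{\frac2n}.$$
Our purpose is to give a simpler proof that the round sphere is its only minimizer.

Without the restriction to a conformal class, the supremum would be infinite \cite{CD}. El Soufi and Ilias \cite{EI1}, extending the work of Li and Yau \cite{LY}, bounded it by $nV_c^{2/n}$, where $V_c$ is the conformal volume. They also showed that $\Lambda_1(\Sn,[can])=n\omega_n^{2/n}$, where $\omega_n=\Vol(\Sn,can)$. No conformal class has a smaller value, by a theorem of Colbois and El Soufi \cite{CE}. The equality case was settled by Petrides.

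\begin{theo}[\cite{P1}]\label{main}
If $(M,g)$ is not conformally diffeomorphic to $(\Sn,can)$, then
$$\Lambda_1(M,[g])>n\omega_n^{\frac2n}=\Lambda_1(\Sn,[can]).$$
\end{theo}

This strict inequality gives $V_c>\omega_n$. It also excludes bubbling in the existence theory for maximal metrics \cite{P2,V}, where it is quoted from \cite{P1}.

The proof in \cite{P1}, the only one we know of, takes its test metrics from extremal functions of a sharp Sobolev inequality. Their existence rests on the solution of the Yamabe problem \cite{A,S}, hence on the positive mass theorem, and on the blow-up analyses of Hebey--Vaugon \cite{HV} and Druet \cite{D}. Strictness then comes from an infinite-dimensional transversality theorem and the characterization of extremal metrics \cite{EI2}. We need none of these results. Apart from textbook material, our only input is interior regularity for the $p$-Laplacian, stated as Theorem \ref{reg} below.

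\medskip
We minimize the $p$-energy among homotopically nontrivial maps $M\to\Sn$ and let $p$ decrease to $n$. If $M$ is not conformally the sphere, the minimizers concentrate into one round bubble (Lemma \ref{bubble}). Their coordinates are then first eigenfunctions of a problem with two weights (Lemma \ref{poincare}), and any such problem bounds $\Lambda_1$ from below (Lemma \ref{weights}). If the theorem failed, this bound would make the least energy approach its limit at a linear rate in $p-n$, whereas concentration costs more than that.

The approximation by $p>n$ goes back to Sacks and Uhlenbeck \cite{SU}; see \cite{DL,MMS} for higher dimensions. Differentiating the energy in a parameter, which we do in discrete form, is in the spirit of Struwe's monotonicity trick \cite{St}. The link between extremal metrics and $n$-harmonic maps is described in \cite{KM}. Eigenvalues with two weights are studied in \cite{P2,V}, where Lemma \ref{weights} is essentially obtained as a by-product of the existence theory. Here it is proved in a few lines.

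\medskip
From now on, $(M,g)$ is not conformally diffeomorphic to the sphere, and $g$ is scaled to have volume $\omega_n$. The letters $c,C$ denote positive constants depending only on $(M,g)$. For a map $\Phi:M\to\Sn\subset\R^{n+1}$, let $\rho_\Phi=|d\Phi|/\sqrt n$ and let $J_\Phi$ be the absolute value of its Jacobian. By the arithmetic--geometric mean inequality, $J_\Phi\leq\rho_\Phi^n$, with equality exactly where $\Phi^*can=\rho_\Phi^2\,g$.

Call a continuous map $M\to\Sn$ \emph{essential} if it is not homotopic to a constant. Essential maps are onto. A map is essential if some point has a single preimage, near which the map is a $C^1$ diffeomorphism, because its degree modulo $2$ is then $1$. For $t\in(0,1]$ and $p=n+t$, define $\delta(t)$ by
\begin{equation}\label{delta}
\omega_n+\delta(t)=\inf\Big\{\int_M\rho_\Phi^{\,p}\ :\ \Phi\in W^{1,p}(M,\Sn)\text{ essential}\Big\}.
\end{equation}

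There are essential Lipschitz maps whose $n$-energy $\int\rho_\Phi^n$ is arbitrarily close to $\omega_n$. Indeed, let $\theta$ be the distance to a pole of $\Sn$, and move each point along its meridian from $\theta$ to $\min\{\theta,2(\theta-r)_+\}$. For small $r$ this map is $2$-Lipschitz, constant for $\theta\leq r$ and the identity for $\theta\geq2r$, so its $n$-energy is $\omega_n+O(r^n)$. By stereographic projection it becomes a map on $\R^n$ with the same $n$-energy, constant outside a ball. Shrinking it into a small normal coordinate ball of $M$ changes the $n$-energy as little as we wish. Testing \eqref{delta} with these maps gives $\limsup_{t\to0}\delta(t)\leq0$.

Since $W^{1,p}$ embeds compactly in $C^0$, the infimum in \eqref{delta} is attained. We fix a minimizer $\Phi_t$ and write $\rho_t$, $J_t$ for $\rho_{\Phi_t}$, $J_{\Phi_t}$. It is a weak solution of
\begin{equation}\label{EL}
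-\dive_g\big(\rho_t^{p-2}\nabla\Phi_t\big)=n\rho_t^{\,p}\,\Phi_t .
\end{equation}
By Morrey's inequality, a competitor with less energy on a small enough ball has small oscillation there, and so is homotopic to $\Phi_t$. Thus $\Phi_t$ is locally minimizing, and the following classical results apply.

\begin{theo}\label{reg}
{\rm(a) (\cite{HL})} For $p>n$, a map $M\to\Sn$ which locally minimizes the $p$-energy is of class $C^1$.

{\rm(b) (\cite{U,T,DSV})} Let $p\in[n,n+1]$, and let $u:B_2\subset\R^n\to\R^{n+1}$ be a Lipschitz weak solution of $\dive_g(|du|_g^{p-2}\nabla u)=F$. If $\|du\|_\infty$, $\|F\|_\infty$, $\|g_{ij}\|_{C^1}$ and $\|g^{ij}\|_\infty$ are at most $L$, then $\|du\|_{C^{0,\gamma}(B_1)}\leq K$, where $\gamma\in(0,1)$ and $K$ depend only on $n$ and $L$.
\end{theo}

We recall why (b) is uniform in $p$. On a ball $B_r$, let $v$ solve the homogeneous system with frozen coefficients and the boundary values of $u$, and put $V(X)=|X|^{(p-2)/2}X$. Testing with $u-v$ gives $\int_{B_r}|V(du)-V(dv)|^2=O(r^{n+1})$. The mean square oscillation of $V(dv)$ on concentric balls decays like a power of the ratio of the radii, with constants uniform for $p\in[n,n+1]$ \cite[Theorem 6.4]{DSV}. Campanato's iteration then gives (b).

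\medskip
As $\Phi_t$ is $C^1$ and onto, the area formula and H\"older's inequality yield
\begin{equation}\label{chain}
\omega_n\leq\int_MJ_t\leq\int_M\rho_t^n\leq\int_M\rho_t^{\,p}=\omega_n+\delta(t).
\end{equation}
In particular $\delta(t)\to0$ as $t\to0$, and $A_t:=\max_M\rho_t\geq1$. In the metric $A_t^2g$, equation \eqref{EL} keeps its form and $\rho_t$ has maximum $1$. Theorem \ref{reg}(b) therefore gives
\begin{equation}\label{holder}
\|d\Phi_t\|_{C^{0,\gamma}(M,\,A_t^2g)}\leq C\qquad\text{for all }t\in(0,1].
\end{equation}

\begin{lem}\label{bubble}
We have $A_t\to\infty$ as $t\to0$. Every sequence tending to $0$ has a subsequence $(t_j)$ with the following properties, in normal coordinates for $g_j=A_{t_j}^2g$ centered at a maximum point of $\rho_{t_j}$.

{\rm(i)} The maps $\Phi_j=\Phi_{t_j}$ converge in $C^1_{loc}(\R^n)$ to a conformal diffeomorphism $\Phi:\R^n\to\Sn\setminus\{\xi\}$, for some $\xi\in\Sn$.

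{\rm(ii)} Let $0<r<\pi/4$ and let $D_r\subset\Sn$ be the open ball of radius $r$ about $\xi$. For every large enough $R$, we have $\Phi_j(M\setminus B_R)\subset\overline{D_r}$ when $j$ is large.
\end{lem}

\begin{proof}
By \eqref{holder}, along a subsequence either $A_{t_j}$ is bounded and $\Phi_j$ converges in $C^1$ on $(N,g_\infty)=(M,g)$, or $A_{t_j}\to\infty$ and $\Phi_j$ converges, in the stated coordinates, in $C^1_{loc}$ on Euclidean space $(N,g_\infty)=\R^n$. In both cases the limit $\Phi$ is a nonconstant $C^{1,\gamma}_{loc}$ solution of \eqref{EL} with $p=n$. The integral $\int(\rho_t^n-J_t)$ is scale invariant and tends to $0$ by \eqref{chain}, so $\Phi^*can=\rho_\Phi^2\,g_\infty$.

We show that $\rho_\Phi$ does not vanish, by the usual prolongation of the conformal Einstein equation (see \cite{BEG}). On the open set $U=\{\rho_\Phi>0\}$ the system is nondegenerate, so $\Phi$ is smooth there by Schauder theory. With $v=1/\rho_\Phi$, the metric $v^{-2}g_\infty$ is Einstein on $U$. This means that, for some function $\mu$,
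$$\nabla^2v=\mu\,g_\infty-\tfrac{v}{n-2}\Ric_{g_\infty}.$$
Inserting this into the identity $\dive\nabla^2v=d\tr\nabla^2v+\Ric(\nabla v,\cdot)$ expresses $(n-1)d\mu$ linearly in $v$ and $dv$, with coefficients smooth on all of $N$. Along a smooth path in $N$ starting in $U$, the triple $(v,dv,\mu)$ thus solves a linear ODE with bounded coefficients as long as the path stays in $U$. Hence $v$ stays bounded, the path cannot leave $U$, and $U=N$.

If $N=M$, then $\Phi$ is a conformal covering of $\Sn$, hence a conformal diffeomorphism, which we have excluded. So $A_t\to\infty$ and $N=\R^n$, and (i) follows from Liouville's theorem on conformal maps.

For (ii), take $R$ so large that $\Phi(\R^n\setminus B_R)\subset D_r$. For large $j$, (i) shows that $\Phi_j(\partial B_R)\subset D_r$ and that $-\xi$ has exactly one preimage in $B_R$, which is regular. Let $\theta$ be the distance to $\xi$. Define $T:\Sn\to\overline{D_r}$ by moving each point along its meridian from $\theta$ to $\min\{\theta,\frac12(3r-\theta)_+\}$. The map $T$ is $1$-Lipschitz, fixes $\overline{D_r}$, and is locally a strict contraction outside $\overline{D_r}$. Replace $\Phi_j$ by $T\circ\Phi_j$ on $M\setminus B_R$. The new map is essential, since $-\xi$ has a single regular preimage. By minimality, $d\Phi_j=0$ on $\{\theta\circ\Phi_j>r\}\setminus B_R$. The function equal to $(\theta\circ\Phi_j-r)_+$ outside $B_R$ and to $0$ in $B_R$ is therefore constant, hence zero.
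\end{proof}

Concentration has a cost. By \eqref{holder}, $\rho_t\geq A_t/2$ on a set of volume at least $cA_t^{-n}$. Using \eqref{chain}, the inequalities $s^t-1\geq t\log s$ and $s^n\log s\geq-1$, and the fact that $A_t\to\infty$, we get for small $t$
\begin{equation}\label{cost}
\delta(t)\geq\int_M\rho_t^n(\rho_t^{\,t}-1)\geq t\int_M\rho_t^n\log\rho_t\geq c\,t\log A_t .
\end{equation}

By \eqref{EL}, the coordinates of $\Phi_t$ are eigenfunctions for the weights $\rho_t^{p-2}$ and $\rho_t^{\,p}$. We next show that they are first eigenfunctions.

\begin{lem}\label{poincare}
For small $t$, every $f\in C^1(M)$ with $\int_M\rho_t^{\,p}f=0$ satisfies
$$Q_t(f):=\int_M\rho_t^{p-2}|\nabla f|^2-n\int_M\rho_t^{\,p}f^2\geq0 .$$
\end{lem}

\begin{proof}
Suppose that this fails for functions $f_j$ along a sequence $t_j\to0$, which we may take as in Lemma \ref{bubble}. The statement is scale invariant, so we compute everything in the metric $g_j$, and write $\rho_j=|d\Phi_j|_{g_j}/\sqrt n$ and $p=n+t_j$. By \eqref{EL}, the coordinates of $\Phi_j$ lie in the null space of $Q_{t_j}$ and are orthogonal to the constants in $L^2(\rho_j^p)$. Subtracting from $f_j$ its projection on their span and normalizing, we may assume
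\begin{equation}\label{norm}
\int_M\rho_j^pf_j=0,\quad\int_M\rho_j^pf_j\Phi_j=0,\quad\int_M\rho_j^pf_j^2=1,\quad\int_M\rho_j^{p-2}|\nabla f_j|^2\leq n .
\end{equation}
On compact subsets of $\R^n$, $\rho_j$ converges uniformly to $\rho_\Phi>0$. Hence a subsequence of $f_j$ converges weakly in $W^{1,2}_{loc}(\R^n)$, and strongly in $L^2_{loc}(\R^n)$, to a function $f$. We identify $(\R^n,\rho_\Phi^2dx^2)$ with $(\Sn\setminus\{\xi\},can)$ through $\Phi$. Then $\int_{\Sn}f^2\leq1$ and $\int_{\Sn}|\nabla f|^2\leq n$. Since a point is removable, $f\in W^{1,2}(\Sn)$.

We claim that no mass is lost. Put $h(y)=\xi\cdot y$ on $\Sn$ and $h_j=h\circ\Phi_j$. Testing \eqref{EL} with $f_j^2\xi$ gives
$$n\int_M\rho_j^p\,h_jf_j^2=2\int_M\rho_j^{p-2}f_j\langle\nabla f_j,\nabla h_j\rangle .$$
Both integrals over $B_R$ pass to the limit. On $M\setminus B_R$, Lemma \ref{bubble}(ii) gives $\cos r\leq h_j\leq1$ and $|\nabla h_j|\leq\sqrt n\,\rho_j\sin r$. So, by \eqref{norm} and the Cauchy--Schwarz inequality, $M\setminus B_R$ contributes $n(1-\int_{B_R}\rho_j^pf_j^2)+O(r)$ to the left side and $O(r)$ to the right side. Letting $j\to\infty$, then $R\to\infty$, then $r\to0$, we obtain
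$$n\int_{\Sn}hf^2+n\Big(1-\int_{\Sn}f^2\Big)=2\int_{\Sn}f\langle\nabla f,\nabla h\rangle=n\int_{\Sn}hf^2 ,$$
where the last equality uses $\Delta h=nh$. Thus $\int_{\Sn}f^2=1$, as claimed.

It follows that $\lim_j\int_{M\setminus B_R}\rho_j^pf_j^2$ tends to $0$ as $R\to\infty$. Moreover $\int_M\rho_j^p=A_{t_j}^{-t_j}(\omega_n+\delta(t_j))$ is bounded. The two orthogonality relations in \eqref{norm} therefore pass to the limit, and $f$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. This forces $\int_{\Sn}|\nabla f|^2\geq2(n+1)>n$, a contradiction.
\end{proof}

The weights $\rho_t^{p-2}$ and $\rho_t^{\,p}$ do not come from a conformal metric. The next lemma shows that this does not matter. We set $2^*=\frac{2n}{n-2}$.

\begin{lem}\label{weights}
Let $a\geq0$ and $b$ be continuous functions on $M$ such that $\int_Ma|\nabla f|^2\geq\int_Mbf^2$ for all $f$ in a hyperplane of $C^\infty(M)$. Then
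$$\int_Mb\leq\Lambda_1(M,[g])\Big(\int_Ma^{\frac n{n-2}}\Big)^{\frac{n-2}n}.$$
\end{lem}

\begin{proof}
Increasing $a$ and decreasing $b$ slightly, we may assume that both are smooth and that $a>0$. Replacing $g$ by $a^{2/(n-2)}g$ and $b$ by $a^{-n/(n-2)}b$, we may assume that $a=1$. We may also assume that $\int_Mb>0$, so that $\Delta_g-b$ has a negative lowest eigenvalue. Then
$$\Delta_gw+w^{2^*-1}=bw$$
has a smooth solution $w>0$, since a small multiple of the positive lowest eigenfunction is a subsolution and a large constant is a supersolution. For $\tilde g=w^{4/(n-2)}g$, an integration by parts gives
$$\int_M\big(|\nabla f|_{\tilde g}^2-f^2\big)dv_{\tilde g}=\int_M\big(|\nabla(wf)|_g^2-b\,(wf)^2\big)dv_g .$$
This is nonnegative for $f$ in a hyperplane, so $\lambda_1(\tilde g)\geq1$ and $\Vol_{\tilde g}(M)^{2/n}\leq\Lambda_1(M,[g])$. Dividing the equation by $w$ and integrating, we conclude that
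$$\int_Mb=\int_Mw^{\frac4{n-2}}-\int_M|\nabla\log w|^2\leq\Vol_{\tilde g}(M)^{\frac2n}\Vol_g(M)^{\frac{n-2}n}.\qedhere$$
\end{proof}

\medskip
We can now prove Theorem \ref{main}. Assume, for a contradiction, that $\Lambda_1(M,[g])\leq n\omega_n^{2/n}$. Let $t$ be small, and write $\rho=\rho_t$ and $z=\rho^{t/2}$. Using $\Phi_t$ in \eqref{delta} for both $t$ and $t/2$, we have
$$\omega_n+\delta(t)=\int_M\rho^nz^2,\qquad\omega_n+\delta(t/2)\leq\int_M\rho^nz .$$
By Lemma \ref{poincare}, Lemma \ref{weights} applies to $a=\rho^{p-2}$ and $b=n\rho^p$. With Young's inequality, it gives
$$\int_M\rho^nz^2\leq\omega_n^{\frac2n}\Big(\int_M\rho^nz^{2^*}\Big)^{\frac{n-2}n}\leq\frac2n\,\omega_n+\frac{n-2}n\int_M\rho^nz^{2^*}.$$
Combining these three relations, we find
$$2\delta(t/2)-\delta(t)\leq\int_M\rho^nP(z),\qquad P(z)=2z-\frac{n+2}2z^2+\frac{n-2}2z^{2^*}.$$
Since $P(1)=P'(1)=0$, we have $P(z)\leq C(z-1)^2\leq C\log^2z$ on $(0,2]$. Also $z\leq A_t^{t/2}\leq2$ for small $t$, because $t\log A_t\to0$ by \eqref{cost}. Using \eqref{chain} and \eqref{cost} once more,
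$$2\delta(t/2)-\delta(t)\leq Ct^2\int_M\rho^n\log^2\rho\leq Ct^2\log^2A_t\leq C\delta(t)^2 .$$

Choose $t_0$ so small that this estimate and $C\delta(t)\leq\frac12$ hold on $(0,t_0]$, and set $t_k=2^{-k}t_0$. Then $\delta(t_{k+1})\leq\frac34\delta(t_k)$, so $\sum_k\delta(t_k)<\infty$, and
$$\frac{\delta(t_k)}{t_k}\leq\frac{\delta(t_0)}{t_0}\prod_{i\geq0}\big(1+C\delta(t_i)\big)<\infty\qquad\text{for all }k .$$
But $\delta(t_k)/t_k\geq c\log A_{t_k}\to\infty$ by \eqref{cost} and Lemma \ref{bubble}. This contradiction proves Theorem \ref{main}.\qed

\end{document}
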